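# Invariance of sheaf categories for singular Legendrians without stratifications or thickenings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Sh_Z(M)$ be the category of sheaves on a closed manifold $M$ whose microsupport at infinity lies in $Z\subset S^*M$. Zhou proved that it is invariant under isotopies of stratified Legendrians that come with a suitable thickening. We prove two stronger invariance theorems. First, for compact sets satisfying a weak displaceability condition, the category depends only on the contact isotopy class of the complement. The sets need not be stratifiable or isotropic, so this covers cores of arbitrary Liouville hypersurfaces. Second, an isotropic embedding of a subanalytic isotropic set that is Lipschitz-close to the inclusion extends to a contact homeomorphism, smooth off the set. Hence the category is invariant under Lipschitz isotopies of such sets, with no thickening or displaceability hypothesis. Here "Lipschitz" cannot be replaced by "Hölder".

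## 1. Introduction

Let $M$ be a closed manifold and $C=S^*M$ its cosphere bundle, of dimension $2n+1$. Let $Sh(M)$ be the unbounded derived $\infty$-category of sheaves of modules over a commutative ring $k$. For compact $Z\subset C$, let $Sh_Z(M)$ be the full subcategory of sheaves $F$ with $SS^\infty(F)\subset Z$. We write $X^u$ for the time-$u$ flow of a vector field $X$. Contact forms are compatible with the coorientation.

We ask which deformations of $Z$ preserve $Sh_Z(M)$.

### 1.1. Known results

* Guillermou, Kashiwara and Schapira [GKS] proved invariance under ambient contact isotopies.
* Zhou [Z1] proved invariance for isotopies of Whitney stratified Legendrians under two hypotheses. The isotopy must be uniformly displaceable by a Reeb flow, and it must extend to an isotopy of convex tubular neighborhoods or of Weinstein hypersurfaces. The published version [Z2] treats isotopies of singular Legendrians that embed in isotopies of Liouville hypersurfaces.
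* Nadler and Shende [NS] proved invariance of microsheaves on cores of Liouville domains under suitable homotopies. As recorded in their introduction, work of W. Li and of Lazarev–Sylvan–Tanaka removes the hypothesis on the homotopy. The cores at the two ends must still be "sufficiently isotropic".
* Ganatra, Pardon and Shende [GPS2, Theorem 1.4] proved invariance of partially wrapped Fukaya categories when the complements $C\setminus Z_t$ form a trivial family of contact manifolds. By [GPS3], this gives $Sh_{Z_0}(M)\simeq Sh_{Z_1}(M)$ when $Z_0$ and $Z_1$ are subanalytic and isotropic.
* Asano, Ike, Kuo and Li [AIKL] proved that the sheaf category of a Legendrian is preserved by homeomorphisms that are $C^0$-limits of contactomorphisms isotopic to the identity.

These invariance statements for sheaves concern isotropic sets. They also take ambient contact data as input: an isotopy, a homeomorphism, a thickening, or a trivialization of the complements. Theorem A removes the first restriction. Theorem C removes the second for Lipschitz isotopies.

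### 1.2. New results

**Definition 1.1.** A compact set $Z\subset C$ is *thin* if the Reeb flow of some contact form satisfies $R^s(Z)\cap Z=\emptyset$ for a sequence of times $s\downarrow0$.

A thin set may have arbitrarily short Reeb chords. Every Whitney stratified Legendrian is thin (Lemma 4.1).

**Definition 1.2.** Let $Z_0,Z_1\subset C$ be compact. An *asymptotic isotopy* from $Z_0$ to $Z_1$ is a smooth path $(\psi_u)_{u\in\mathbb R}$ of contactomorphisms, with $\psi_0=\mathrm{id}$, such that:

1. for each compact $K\subset C\setminus Z_0$, the sets $\psi_u(K)$, $u\gg0$, lie in one compact subset of $C\setminus Z_1$;
2. for each compact $K\subset C\setminus Z_1$, the sets $\psi_u^{-1}(K)$, $u\gg0$, lie in one compact subset of $C\setminus Z_0$.

Composing and inverting paths pointwise shows that this defines an equivalence relation. The maps $\psi_u$ need not converge, and $Z_0$ and $Z_1$ need not be homeomorphic.

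**Theorem A.** *An asymptotic isotopy between thin compact sets $Z_0,Z_1\subset S^*M$ induces an equivalence $Sh_{Z_0}(M)\simeq Sh_{Z_1}(M)$, given by nearby cycles at $u=+\infty$.*

A *convex tube* $(N,X)$ is a compact domain $N\subset C$ with $C^1$ boundary, together with a contact vector field $X$ on $C$ that points strictly outward along $\partial N$. Its *core* is $\bigcap_{u\ge0}X^{-u}(N)$. It is a tube *around* $Z$ if
$$\mathrm{core}(N,X)\subset Z\subset N\qquad\text{and}\qquad X^{-u}(Z)\subset Z\quad(u\ge0).$$
In an *isotopy* of tubes, $N_t$ moves by a $C^1$ isotopy and $X_t$ varies continuously. A contact vector field defined only near $N$ can be made global by cutting off its Hamiltonian.

**Corollary B.** *Let $Z_t\subset S^*M$, $t\in[0,1]$, be compact sets. Then $Sh_{Z_0}(M)\simeq Sh_{Z_1}(M)$ in each of the following cases.*

*(a) $Z_0$ and $Z_1$ are thin, and there is a smooth family of contact embeddings $\phi_t:C\setminus Z_0\to C$ with images $C\setminus Z_t$, starting at the inclusion.*

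*(b) $Z_0$ and $Z_1$ are thin, and there is an isotopy of convex tubes around the $Z_t$.*

*(c) The $Z_t$ are the cores of a smooth family of Liouville hypersurfaces. Nothing is assumed about these cores.*

Zhou's tubular neighborhoods carry functions $\rho_t$ with zero set $Z_t$ and $d\rho_t(X_t)\ge c\rho_t$, where $c>0$. They give the tubes $N_t=\{\rho_t\le1/2\}$. So (b) and (c) give the invariance in his Main Theorem without uniform displaceability, and extend it beyond Legendrians.

For the second theorem, let $(C,\ker\alpha)$ be any closed contact manifold, embedded in some $\mathbb R^\nu$. All distances are Euclidean. For a map $e$ with values in $\mathbb R^\nu$, put $\|e\|=\max(\sup|e|,\operatorname{Lip}e)$.

Call a compact set $\Lambda\subset C$ *tame* if it is bi-Lipschitz homeomorphic to a compact subanalytic subset of a Euclidean space. Call it *isotropic* if every Lipschitz path in $\Lambda$ is tangent to $\ker\alpha$ almost everywhere. A countable union of $C^1$ isotropic submanifolds has this property, because almost every time is a non-isolated point of the preimage of one of them. In particular, compact subanalytic singular Legendrians are tame and isotropic.

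**Theorem C.** *There is $\varepsilon>0$, depending only on $(C,\alpha)$ and its embedding, with the following property. Let $\Lambda\subset C$ be tame and isotropic. Let $f:\Lambda\to C$ satisfy $\|f-\mathrm{id}\|\le\varepsilon$ and have isotropic image. Then:*

1. *$f$ extends to a homeomorphism of $C$ that restricts to a smooth contactomorphism $C\setminus\Lambda\to C\setminus f(\Lambda)$;*
2. *this homeomorphism is the uniform limit of an asymptotic isotopy from $\Lambda$ to $f(\Lambda)$;*
3. *if $C=S^*M$, then $Sh_\Lambda(M)\simeq Sh_{f(\Lambda)}(M)$.*

**Corollary D.** *Let $A$ be a compact subanalytic set. Let $f_t:A\to S^*M$, $t\in[0,1]$, be bi-Lipschitz embeddings with isotropic images, continuous in $t$ for $\|\cdot\|$. Then the categories $Sh_{f_t(A)}(M)$ are all equivalent.*

Indeed, Theorem C applies to $f_tf_{t_0}^{-1}$ for $t$ near $t_0$.

For example, one may move a subanalytic Legendrian by any $C^1$ ambient isotopy, or by the flow of any Lipschitz vector field, as long as it stays isotropic. The ambient motion need not be contact. Lipschitz triviality is the generic behavior of subanalytic families [Par], while $C^1$ triviality is not.

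### 1.3. What is new, and credit

The new content of Theorem A and Corollary B is that they need no stratification, isotropy or constructibility. For subanalytic isotropic ends, Corollary B is essentially known from [GPS2, GPS3].

To my knowledge, Theorem C and Corollary D are new even for subanalytic Legendrians moved by smooth non-contact isotopies. Prasolov [Pra] has related results for Lipschitz Legendrian links in dimension three. Section 6 shows that thinness and the Lipschitz norm are both needed, and applies Corollary D to Legendrians lying in no smooth hypersurface.

Zhou works with constructible sheaves of finite rank. For subanalytic isotropic ends, our equivalences restrict to these, since sheaves with perfect stalks are the proper objects of $Sh_Z(M)$ [GPS3, §4]. We do not treat his description of the equivalence by sheaves on $M\times I$, nor microsheaves on abstract Liouville manifolds.

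The use of Reeb push-offs and nearby cycles comes from [Z1, NS]. Torsion objects are due to Tamarkin (see [GS]), and passing to limits with them follows [AI, GV]. The proof of Theorem C combines Whitney's extension method with the Gray–Moser argument.

## 2. Families of sheaves

We use three standard facts. The results of [KS] and [GKS] used here hold for unbounded complexes; see [RS] and [Kuo, §§2–3].

**(F1)** Sheaves with microsupport in a given closed conic set are closed under limits and colimits [GV, Proposition 3.4].

**(F2)** The usual microsupport bounds hold for proper direct images and non-characteristic inverse images. In the latter case $f^*F\otimes\omega_f\simeq f^!F$. Moreover,
$$SS(F\otimes G)\subset SS(F)+SS(G),\qquad SS\,\mathcal Hom(F,G)\subset SS(G)-SS(F),$$
provided that $SS(F)\cap-SS(G)$, respectively $SS(F)\cap SS(G)$, lies in the zero section [KS, 5.4.4, 5.4.13, 5.4.14].

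**(F3)** Lift a contact isotopy $(\psi_u)$ and its Hamiltonian $H_u$ homogeneously to $T^*M\setminus0$. There is a unique $\mathcal K\in Sh(M\times M\times\mathbb R)$ with $\mathcal K_0=k_\Delta$ such that the nonzero covectors in $SS(\mathcal K)$ have the form
$$\big(\psi_u(x,\xi);\ (x,-\xi);\ (u,-H_u(\psi_u(x,\xi)))\big),\qquad\xi\ne0.$$
It is invertible for convolution over $\mathbb R$, and its inverse is the kernel of $(\psi_u^{-1})$ [GKS, Proposition 3.2 and Theorem 3.7].

A *parameter space* $B$ is a nonempty convex open subset of a Euclidean space; a point is allowed. We always write $p:M\times B\to M$ for the projection. For a smooth map $h:B'\to B$ of parameter spaces, we also write $h$ for $\mathrm{id}_M\times h$. Pullback along a projection $B\times B'\to B$ is fully faithful.

For a smooth function $a:B\to\mathbb R$, convolution over $B$ with $a^*\mathcal K$ is an autoequivalence $\hat\psi_a$ of $Sh(M\times B)$. Base change, followed by passage to adjoints, gives
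$$h^*\hat\psi_a\simeq\hat\psi_{a\circ h}h^*,\qquad\hat\psi_ah_*\simeq h_*\hat\psi_{a\circ h}.\tag{2.1}$$
These isomorphisms are natural in the kernel and compatible with convolution.

Let $V\subset C$ be compact. Call $\mathcal F\in Sh(M\times B)$ a *family in $V$* if every nonzero covector $(x,\xi;b,\tau)\in SS(\mathcal F)$ has $\xi\ne0$ and $[x,\xi]\in V$. Over a point, this just means $\mathcal F\in Sh_V(M)$. Write $\mathcal F_b$ for the restriction to $M\times\{b\}$.

**Lemma 2.1.** *Let $\mathcal F$ be a family in $V$ over $B$, and let $h:B'\to B$ be smooth.*

*(a) $h^*\mathcal F$ is a family in $V$.*

*(b) If $\psi_{a(b)}(V)\subset V'$ for all $b$, then $\hat\psi_a\mathcal F$ is a family in $V'$.*

*(c) $p_*\mathcal F\in Sh_V(M)$.*

*(d) If $\mathcal G$ is a family over $B$ in a compact set disjoint from $V$, then $\operatorname{Hom}(\mathcal F,\mathcal G)\to\operatorname{Hom}(h^*\mathcal F,h^*\mathcal G)$ is an isomorphism.*

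*Proof.* (a) The map $h$ is non-characteristic for $\mathcal F$, so (F2) applies.

(b) The sheaf $\hat\psi_a\mathcal F$ is the direct image of $a^*\mathcal K\otimes\mathrm{pr}^*\mathcal F$ along the second factor of $M\times M\times B$. Nonzero covectors of $SS(a^*\mathcal K)$ have nonzero first component. Those of $SS(\mathrm{pr}^*\mathcal F)$ have zero first component. By (F2), each covector of $SS(\hat\psi_a\mathcal F)$ therefore comes from a sum of two covectors whose second components cancel.

If these second components vanish, both covectors vanish. Otherwise the first component of the sum is $\psi_{a(b)}(x,\xi)$ for some $[x,\xi]\in V$.

(c) Exhaust $B$ by compact convex sets $D_j$ whose interiors cover $B$. Then $\mathcal F\simeq\lim_j\mathcal F\otimes k_{M\times D_j}$. Since $SS(k_{M\times D_j})\subset\{\xi=0\}$, (F2) gives $p_*(\mathcal F\otimes k_{M\times D_j})\in Sh_V(M)$. Now apply (F1).

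(d) By two-out-of-three, we may assume that $h$ is the inclusion of a point $b$. By (F2) and disjointness, $\mathcal E=\mathcal Hom(\mathcal F,\mathcal G)$ is a family in $C$. Its proper direct image to $B$ has microsupport in the zero section, so it is constant. Thus $\Gamma(M\times B,\mathcal E)\simeq\Gamma(M,\mathcal E_b)$.

We have $h^!\mathcal E\simeq\mathcal Hom(h^*\mathcal F,h^!\mathcal G)$, and $h$ is non-characteristic for both $\mathcal E$ and $\mathcal G$. Hence the natural map $\mathcal E_b\to\mathcal Hom(\mathcal F_b,\mathcal G_b)$ is an isomorphism. ∎

### Torsion

Fix a contact form. Let $\mathcal K$ now be the kernel of its Reeb flow, and let $T_s$ be convolution with $\mathcal K_s$. Since $SS(\mathcal K)\subset\{\tau\le0\}$, sections of $\mathcal K$ over $[s,s']$ restrict isomorphically to $\mathcal K_s$. Restriction to the other endpoint defines *continuation maps* $\mathcal K_s\to\mathcal K_{s'}$, compatible with composition ([GKS, Proposition 4.8], [Kuo, §3]). Shrinking $[s,0]$ to $\{0\}$ gives
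$$\operatorname*{colim}_{s\uparrow0}T_sF\simeq F.\tag{2.2}$$

For $s\ge0$, write $c_s:\mathrm{id}\to T_s$ for the continuation map. Uniqueness in (F3) gives $T_sT_{s'}\simeq T_{s+s'}$ and identifies the map $T_s\to T_{s+s'}$ with $T_s(c_{s'})$. By (2.1), both $T_s$ and $c_s$ commute with $h^*$ and $h_*$.

A sheaf $F$ is *$s$-torsion* if $c_s:F\to T_sF$ is zero. It is then $s'$-torsion for all $s'\ge s$.

**Lemma 2.2.**

*(a) If two terms of an exact triangle are $s$-torsion and $s'$-torsion, the third is $(s+s')$-torsion.*

*(b) A sequential colimit of $s$-torsion sheaves is $2s$-torsion.*

*(c) A sheaf that is $s$-torsion for arbitrarily small $s>0$ is zero.*

*Proof.* (a) After rotating, the triangle is $F'\to F\to F''$, with $F'$ being $s'$-torsion and $F''$ being $s$-torsion. The map $c_s:F\to T_sF$ factors through $T_sF'$, on which $T_s(c_{s'})$ vanishes.

(b) A direct sum of $s$-torsion sheaves is $s$-torsion. The colimit is the cone of an endomorphism of the direct sum, so (a) applies.

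(c) All the maps $T_{-1/j}F\to T_{-1/(j+1)}F$ vanish. Apply (2.2). ∎

## 3. Proof of Theorem A

The following lemma says that a family confined to a displaceable set is almost constant. The error depends only on the displacement time, not on the speed of the family or the size of $B$.

**Lemma 3.1.** *Suppose that $s>0$ and $R^s(V)\cap V=\emptyset$. Let $\mathcal F$ be a family in $V$ over $B$.*

*(a) For each $b\in B$, the restriction $p_*\mathcal F\to\mathcal F_b$ has $3s$-torsion cone.*

*(b) For each smooth $h:B'\to B$, the map $p_*\mathcal F\to p_*h^*\mathcal F$ has $6s$-torsion cone.*

*Proof.* Put $T=T_s$, and let $\pi_1,\pi_2:B\times B\to B$ be the projections. The sheaves $\pi_i^*\mathcal F$ are families in $V$, and the sheaves $T\pi_i^*\mathcal F$ are families in $R^s(V)$. By Lemma 2.1(d), there are morphisms
$$e:\pi_1^*\mathcal F\to T\pi_2^*\mathcal F,\qquad e':\pi_2^*\mathcal F\to T\pi_1^*\mathcal F$$
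that both restrict to $c_s$ on the diagonal.

Since $\pi_1^*$ is fully faithful, a morphism $\pi_1^*\mathcal F\to\pi_1^*T^2\mathcal F$ is determined by its restriction to the diagonal. Hence $Te'\circ e=c_{2s}$.

Put $G=p_*\mathcal F$, and let $r:G\to\mathcal F_b$ be the restriction. Restrict $e$ and $e'$ to $B\times\{b\}$ and apply $p_*$. This gives
$$v:G\to T\mathcal F_b,\qquad w:\mathcal F_b\to TG,\qquad Tw\circ v=c_{2s}.$$
Both $e$ and $e'$ equal $c_s$ at $(b,b)$. Naturality of restriction therefore gives $v=c_s\circ r$ and $Tr\circ w=c_s$.

Complete $r$ to a triangle
$$G\xrightarrow{r}\mathcal F_b\xrightarrow{j}Q\xrightarrow{\partial}G[1].$$
On $G$ we have $c_{2s}=Tw\circ c_s\circ r$, so $T^2\partial\circ c_{2s}=c_{2s}\circ\partial=0$. Thus $c_{2s}:Q\to T^2Q$ factors through $T^2j$. Also
$$c_s\circ j=Tj\circ c_s=Tj\circ Tr\circ w=0.$$
It follows that $c_{3s}=T^2(c_s)\circ c_{2s}$ vanishes on $Q$. This proves (a).

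For (b), choose $b'\in B'$ and apply (a) to $\mathcal F$ at $h(b')$ and to $h^*\mathcal F$ at $b'$. Conclude by the octahedral axiom and Lemma 2.2(a). ∎

*Proof of Theorem A.* **Step 1: the functors.** For $m\in\mathbb N$, let $J_m=(m,\infty)$, with coordinate called $u$ or $v$. Using $p:M\times J_m\to M$, define
$$\Phi_m=p_*\hat\psi_vp^*,\qquad\Psi_m=p_*\hat\psi_u^{-1}p^*.$$
Restriction makes these into direct systems. Put $\Phi=\operatorname{colim}_m\Phi_m$ and $\Psi=\operatorname{colim}_m\Psi_m$.

Let $F\in Sh_{Z_0}(M)$, and let $W$ be a compact neighborhood of $Z_1$. Definition 1.2(2), applied to $C\setminus\operatorname{int}W$, gives $\psi_v(Z_0)\subset W$ for $v\gg0$. By Lemma 2.1, $\Phi_mF\in Sh_W(M)$ for large $m$. By (F1), $\Phi F\in Sh_W(M)$. Since $W$ is arbitrary, $\Phi F\in Sh_{Z_1}(M)$.

Likewise $\Psi$ maps $Sh_{Z_1}(M)$ to $Sh_{Z_0}(M)$. By symmetry, it suffices to prove $\Psi\Phi F\simeq F$ naturally in $F$.

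**Step 2: comparison maps.** Let $\mathcal H=\hat\psi_u^{-1}\hat\psi_vp^*F$ on $M\times\mathbb R^2$. Its restriction to $\{u=v\}$ is $p^*F$. By (2.1) and smooth base change,
$$\Psi_m\Phi_mF\simeq p_*(\mathcal H|_{J_m\times J_m}),\qquad\hat\psi_{u_0}^{-1}\Phi_mF\simeq p_*(\mathcal H|_{\{u_0\}\times J_m}).\tag{3.1}$$
These isomorphisms are natural in $F$ and compatible with increasing $m$.

Restriction to the diagonal and the map $\Phi_mF\to\Phi F$ give
$$F\xleftarrow{a_m}\Psi_m\Phi_mF\xrightarrow{b_m}\Psi_m\Phi F.$$
Taking colimits gives natural maps
$$F\xleftarrow{a}\operatorname*{colim}_m\Psi_m\Phi_mF\xrightarrow{b}\Psi\Phi F.$$

**Step 3: $a$ and $b$ are isomorphisms.** Use a contact form for which $Z_0$ is thin. Choose $s>0$ with $R^s(Z_0)\cap Z_0=\emptyset$, and a compact neighborhood $V$ of $Z_0$ with $R^s(V)\cap V=\emptyset$. Definition 1.2 provides a compact neighborhood $W$ of $Z_1$ and an integer $m_0$ such that
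$$\psi_u^{-1}(W)\subset V,\qquad\psi_v(Z_0)\subset W\qquad(u,v>m_0).$$
Let $m\ge m_0$. Then $\mathcal H|_{J_m\times J_m}$ is a family in $V$. By Lemma 3.1(b), the cone of $a_m$ is $6s$-torsion.

The cone of $b_m$ is $\Psi_mD$, where $D=\operatorname{cone}(\Phi_mF\to\Phi F)\in Sh_W(M)$. By (3.1),
$$\hat\psi_{m+1}^{-1}D\simeq\operatorname*{colim}_{l\ge m}\operatorname{cone}\Big(p_*(\mathcal H|_{\{m+1\}\times J_m})\to p_*(\mathcal H|_{\{m+1\}\times J_l})\Big).$$
This is $12s$-torsion by Lemmas 3.1(b) and 2.2(b).

The sheaf $\hat\psi_u^{-1}p^*D$ is a family in $V$ over $J_m$. By Lemma 3.1(a), the map $\Psi_mD\to\hat\psi_{m+1}^{-1}D$ has $3s$-torsion cone. Hence $\Psi_mD$ is $15s$-torsion.

By Lemma 2.2(b), the cones of $a$ and $b$ are $30s$-torsion. These cones do not depend on $s$, and $s$ can be arbitrarily small. They vanish by Lemma 2.2(c). ∎

## 4. Thin sets and the proof of Corollary B

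**Lemma 4.1.** *A compact set $Z\subset C^{2n+1}$ covered by countably many Lipschitz images of $[0,1]^n$ is thin.*

*Proof.* Fix a contact form $\alpha$ with Reeb field $R$. Choose functions $h_1,\dots,h_m$ whose contact vector fields $X_i$ span $TC$ everywhere. For $a$ in a small ball $A\subset\mathbb R^m$, the field $R_a=R+\sum a_iX_i$ is the Reeb field of $\alpha/(1+\sum a_ih_i)$.

Uniformly in $a$ and $x$, we have $\partial_{a_i}R_a^s(x)=sX_i(x)+O(s^2)$. So for all small $s>0$ the map
$$\Theta_s:A\times C\to C\times C,\qquad(a,x)\mapsto(x,R_a^s(x))$$
is a submersion, with fibers of dimension $m-2n-1$.

The set $Z\times Z$ is covered by countably many Lipschitz images of $[0,1]^{2n}$. Therefore $\Theta_s^{-1}(Z\times Z)$ is covered by countably many Lipschitz images of subsets of $\mathbb R^{m-1}$. Its projection to $A$ has measure zero. Choose $a$ outside these projections for $s=1/j$ and all large $j$. ∎

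*Proof of Corollary B(a).* The family $\phi_t$ has a smooth Hamiltonian $H$ on the open set $\Omega=\{(\phi_t(x),t)\}\subset C\times[0,1]$. Choose a proper smooth function $\theta:\Omega\to[1,\infty)$. Choose a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

Let $\psi_u$ be the time-one map of $\chi(\theta-u)H$, extended by zero. Then $\psi_0=\mathrm{id}$. On each compact subset of $C\setminus Z_0$, we have $\psi_u=\phi_1$ for large $u$. Hence $\psi_u^{-1}=\phi_1^{-1}$ on each compact subset of $C\setminus Z_1$ for large $u$. So $(\psi_u)$ is an asymptotic isotopy, and Theorem A applies. ∎

*Proof of Corollary B(b).* **Reduction to cores.** Let $(N,X)$ be a tube around a thin set $Z$, and let $F\in Sh_Z(M)$. Moving $F$ by $X^{-u}$ for $u>0$ gives a family $\mathcal F$ in $Z$. By Lemmas 3.1(a) and 2.2(c), $p_*\mathcal F\simeq\mathcal F_u$ for every $u>0$.

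Thus $X^{-u}(SS^\infty F)$ is independent of $u>0$. So $SS^\infty F$ is invariant under the flow and lies in the core. This shows $Sh_Z(M)=Sh_{\mathrm{core}(N,X)}(M)$. The core is thin, being a subset of $Z$.

By Theorem A and transitivity, it remains to show that the cores at $t_0$ and at all nearby $t$ are asymptotically isotopic.

**Matching the vector fields.** Put $X=X_{t_0}$. Its flow gives a two-sided $C^1$ collar $\{|r|\le2\epsilon\}$ of $\partial N_{t_0}$ with $dr(X)=1$. Let $N$ be the union of $N_{t_0}$ and this collar. For $t$ near $t_0$, the sets $N_t$ and $N_{t_0}$ agree outside $\{|r|<\epsilon\}$.

Choose a smooth function $\chi$ supported in $\operatorname{int}N$ and equal to $1$ near $N_{t_0}\cup\{|r|\le\epsilon\}$. Write $Y_H$ for the contact vector field with Hamiltonian $H$. Put $G=\alpha(X_t-X)$ and
$$X'=X+Y_{\chi G}=X+\chi(X_t-X)+G\,(Y_\chi-\chi R).$$
Then $X'=X_t$ on $N_t$, and $X'=X$ outside $\operatorname{int}N$. For $t$ near $t_0$, the field $X'$ is $C^0$-close to $X$, so $dr(X')>0$ on the collar.

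The backward flow of $X'$ therefore carries $N$ into $N_t$ in finite time. Hence $\mathrm{core}(N,X')=\mathrm{core}(N_t,X_t)$. Similarly $\mathrm{core}(N,X)=\mathrm{core}(N_{t_0},X_{t_0})$.

**The asymptotic isotopy.** Put $\psi_u=(X')^{-u}\circ X^u$. Let $K$ be compact and disjoint from $\mathrm{core}(N,X)$. The compact sets $X^{-u}(N)$ decrease to the core, so there is $u_0$ with $X^u(K)\cap N=\emptyset$ for all $u\ge u_0$.

The two fields agree outside $N$, so $\psi_u=\psi_{u_0}$ on $K$ for $u\ge u_0$. The set $\psi_{u_0}(K)$ misses $\mathrm{core}(N,X')$, because that core is $X'$-invariant and lies in $N$. This proves condition (1) of Definition 1.2. Condition (2) follows by exchanging $X$ and $X'$. ∎

*Proof of Corollary B(c).* The data are smooth families of codimension-one embeddings $j_t:\Sigma\to C$ and of contact forms $\alpha_t$, such that $(\Sigma,\lambda_t=j_t^*\alpha_t)$ is a Liouville domain. Let $\zeta_t$ be its Liouville field.

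For a uniform $\epsilon>0$, the Reeb flow extends $j_t$ to an embedding of $\Sigma\times[-2\epsilon,2\epsilon]$ on which $\alpha_t=dz+\lambda_t$. In particular, $Z_t$ is thin.

Choose a smooth function $\beta:\Sigma\to[0,2]$ supported in a small boundary collar. Require that $\beta=2$ on $\partial\Sigma$, and that $d\beta(\zeta_t)>0$ for all $t$ wherever $\beta>0$. Then
$$N_t=\{\beta+z^2/\epsilon^2\le1\},\qquad X_t=\zeta_t+z\partial_z$$
is an isotopy of convex tubes with cores $Z_t$. Apply (b). ∎

## 5. Proof of Theorem C

Extend $\alpha$ to a smooth compactly supported one-form on $\mathbb R^\nu$.

### 5.1. Secants of tame isotropic sets

The next lemma is the only place where tameness is used. It allows cusps and tangent sheets, where nearby points need not be joined by comparably short paths in $\Lambda$.

**Lemma 5.1.** *Let $\Lambda$ be tame and isotropic. For every $o\in\Lambda$ there is a constant $L_o$ such that*
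$$|\alpha_x(y-x)|\le L_o\,|x-y|\,\big(|x-o|+|y-o|\big)\qquad(x,y\in\Lambda).\tag{5.1}$$
*In particular, $\Lambda$ is thin.*

*Proof.* Let $A$ be a compact subanalytic set, with a bi-Lipschitz homeomorphism $A\to\Lambda$ sending $0$ to $o$. We use monotonicity, cell decomposition, curve selection and Hardt triviality in the o-minimal structure $\mathbb R_{\rm an}$ [vdD, Chapters 3, 6, 9].

For $z=(a,b)\in A^2$, put $\ell(z)=|a-b|$ and
$$D_z=\{z'\in A^2:\ |z'|\le|z|,\ \ell(z')\le\ell(z)\}.$$

*Claim.* Every sufficiently small $z$ is joined to $0$ in $D_z$ by a path of length $O(|z|)$.

By Hardt triviality, $A^2$ splits into finitely many definable pieces, over each of which the family of triples $(D_z,\{z\},\{0\})$ is definably trivial. Call a piece *good* if $z$ and $0$ lie in the same path component of $D_z$ for one, hence every, $z$ in it.

Suppose that $0$ lies in the closure of a piece that is not good. Curve selection gives a definable curve $z(t)$ in that piece tending to $0$ as $t\downarrow0$. By monotonicity, $|z(t)|$ and $\ell(z(t))$ are nondecreasing for small $t$. The curve itself then joins $z(t)$ to $0$ inside $D_{z(t)}$, a contradiction. So all small $z$ lie in good pieces.

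Over a good piece, the trivialization turns one definable path into a definable family of paths from $z$ to $0$ in $D_z$. By cell decomposition, each coordinate of these paths has a uniformly bounded number of intervals of monotonicity. Each coordinate is bounded in absolute value by $|z|$. The lengths are therefore $O(|z|)$, proving the claim.

Parametrize these paths by arc length and transfer them to $\Lambda$. For $x,y$ near $o$, we obtain Lipschitz paths $x(t),y(t)$ in $\Lambda$ from $x,y$ to $o$. Their lengths are $O(|x-o|+|y-o|)$, and $|x(t)-y(t)|=O(|x-y|)$ throughout.

Let $\varphi(t)=\alpha_{x(t)}(y(t)-x(t))$. Almost everywhere $\alpha_{x(t)}(\dot x)=\alpha_{y(t)}(\dot y)=0$, so
$$\dot\varphi=(D_{\dot x}\alpha)(y(t)-x(t))+(\alpha_{x(t)}-\alpha_{y(t)})(\dot y).$$
Thus $|\dot\varphi|=O\big(|x-y|(|\dot x|+|\dot y|)\big)$. Since $\varphi$ vanishes at the final time, integration gives (5.1) for $x,y$ near $o$. For the remaining pairs, $|x-o|+|y-o|$ is bounded below, so it suffices to enlarge $L_o$.

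Finally, suppose that $x_j$ and $y_j=R^{s_j}(x_j)$ lie in $\Lambda$, with $s_j\downarrow0$. Pass to a subsequence with $x_j\to o$. The left side of (5.1) is asymptotic to $s_j$, while the right side divided by $s_j$ tends to zero. This is a contradiction, so $\Lambda$ is thin. ∎

### 5.2. The extension

Assume $\Lambda\ne\emptyset$ and $\varepsilon\le1/2$. Then $f$ is bi-Lipschitz, so Lemma 5.1 applies to $f(\Lambda)$ as well.

The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds whose constants depend only on $(C,\alpha)$ and its embedding. A subscript $o$ allows the constants to depend also on $\Lambda$, $f$ and the point $o\in\Lambda$. No constant depends on the parameter $\delta\in(0,1]$ below.

**Step 1: smoothing $f$.** Let $d(x)=\operatorname{dist}(x,\Lambda)$. There is a regularized distance $\rho$, smooth off $\Lambda$, with $\rho\asymp d$ and $|\nabla\rho|\lesssim1$. Its constants depend only on $\nu$ [St, Chapter VI, §2.1].

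Fix a smooth nondecreasing function $\theta$ with $\theta=1$ on $[0,1]$ and $\theta(t)=t$ for $t\ge2$. Put $\rho_\delta=\delta\,\theta(\rho/\delta)$. This is smooth in $(x,\delta)$, and
$$\rho_\delta\asymp\delta+d,\qquad|\nabla\rho_\delta|\lesssim1,\qquad\rho_\delta=\rho\ \text{ where }\rho\ge2\delta.$$

Fix a smooth function $\kappa\ge0$ of integral one, supported in the unit ball. Put
$$w_\delta(x,y)=\rho_\delta(x)^{-\nu}\,\kappa\big((y-x)/\rho_\delta(x)\big).$$
Then
$$\int w_\delta\,dy=1,\qquad\int d_xw_\delta\,dy=0,\qquad\int|d_xw_\delta|\,dy\lesssim\rho_\delta(x)^{-1}.\tag{5.2}$$

Extend $f-\mathrm{id}$ coordinatewise to a map $E:\mathbb R^\nu\to\mathbb R^\nu$ with $\|E\|\lesssim\varepsilon$. Define $E_\delta(x)=\int w_\delta(x,y)E(y)\,dy$. By (5.2),
$$|E_\delta|+|dE_\delta|\lesssim\varepsilon,\qquad|E_\delta-E|\lesssim\varepsilon\rho_\delta.$$

Let $P$ be the nearest-point retraction of a tubular neighborhood onto $C$. For small $\varepsilon$, the map $f_\delta=P\circ(\mathrm{id}+E_\delta)|_C$ is defined and $O(\varepsilon)$-close to the identity in $C^1$. After decreasing $\varepsilon$, it is a $2$-bi-Lipschitz diffeomorphism of $C$. For $q\in\Lambda$ we have $|f_\delta(q)-f(q)|\lesssim\delta$. Hence
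$$\delta+|f_\delta(x)-f(q)|\asymp\delta+|x-q|\qquad(x\in C,\ q\in\Lambda).\tag{5.3}$$

On $C$, put $\eta=f_\delta^*\alpha-\alpha$ and $\alpha_t=\alpha+t\eta$ for $t\in[0,1]$. Since $d\eta=f_\delta^*d\alpha-d\alpha$ involves only first derivatives of $f_\delta$, we have $|\eta|+|d\eta|\lesssim\varepsilon$. For small $\varepsilon$, all the $\alpha_t$ are therefore contact forms, with uniform nondegeneracy bounds. This is the last condition on $\varepsilon$. None of the conditions depends on $\Lambda$.

**Step 2: an approximate primitive of $\eta$.** For $q\in\Lambda$, define a function on $C$ by
$$G_q(x)=\alpha_{f(q)}\big(f_\delta(x)-f(q)\big)-\alpha_q(x-q).$$
Let $\pi:\mathbb R^\nu\to\Lambda$ be a Borel choice of nearest point, and put
$$g(x)=\int w_\delta(x,y)\,G_{\pi(y)}(x)\,dy.$$
This is smooth in $(x,\delta)$. We claim that, for every $o\in\Lambda$,
$$|g(x)|+|(dg-\eta)_x|\lesssim_o\delta+|x-o|\qquad(x\in C).\tag{5.4}$$

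Fix $x$ and put $r=\rho_\delta(x)$, so that $r\lesssim\delta+|x-o|$. Let $Q=\{\pi(y):|y-x|\le r\}$. Each $q\in Q$ satisfies $|q-x|\le d(x)+2r\lesssim r$. By (5.3), also $|f_\delta(x)-f(q)|\lesssim r$.

Compare
$$(dG_q)_x=\alpha_{f(q)}\circ df_\delta-\alpha_q,\qquad\eta_x=\alpha_{f_\delta(x)}\circ df_\delta-\alpha_x.$$
We obtain
$$|G_q(x)|+|(dG_q-\eta)_x|\lesssim r\qquad(q\in Q).\tag{5.5}$$

For $q,q'\in Q$, expansion gives
$$\begin{aligned}G_q(x)-G_{q'}(x)={}&\alpha_{f(q)}\big(f(q')-f(q)\big)-\alpha_q(q'-q)\\&+(\alpha_{f(q)}-\alpha_{f(q')})\big(f_\delta(x)-f(q')\big)-(\alpha_q-\alpha_{q'})(x-q').\end{aligned}$$
The second line is $O(r^2)$. To the first line, apply Lemma 5.1 for $f(\Lambda)$ at $f(o)$ and for $\Lambda$ at $o$. This gives
$$|G_q(x)-G_{q'}(x)|\lesssim_or\,(r+|x-o|).\tag{5.6}$$

By (5.2),
$$(dg-\eta)_x=\int w_\delta\,(dG_{\pi(y)}-\eta)_x\,dy+\int\big(G_{\pi(y)}(x)-G_{\pi(x)}(x)\big)\,d_xw_\delta\,dy.$$
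Now (5.2), (5.5) and (5.6) imply (5.4).

**Step 3: the Gray–Moser flow.** Define a smooth vector field $Y_t$ on $C$ by
$$\alpha_t(Y_t)=-g,\qquad(\iota_{Y_t}d\alpha_t)|_{\ker\alpha_t}=(dg-\eta)|_{\ker\alpha_t}.$$
Let $\sigma_t^\delta$ be its flow. The form
$$\mathcal L_{Y_t}\alpha_t+\dot\alpha_t=-dg+\iota_{Y_t}d\alpha_t+\eta$$
vanishes on $\ker\alpha_t$. Hence $(\sigma_t^\delta)^*\alpha_t$ is a positive multiple of $\alpha$. It follows that
$$\psi^\delta=f_\delta\circ\sigma_1^\delta$$
is a contactomorphism, depending smoothly on $\delta$.

By (5.4), $|Y_t(x)|\lesssim_o\delta+|x-o|$. Gronwall's inequality in both time directions, followed by (5.3), gives
$$\delta+|\sigma_t^\delta(x)-o|\ \asymp_o\ \delta+|x-o|\ \asymp_o\ \delta+|\psi^\delta(x)-f(o)|\tag{5.7}$$
for all $x\in C$ and $t\in[0,1]$.

**Step 4: the limit $\delta\to0$.** Let $K\subset C\setminus\Lambda$ be compact. For small $\delta$, the trajectories $\sigma_t^\delta(K)$ stay a fixed positive distance from $\Lambda$. Otherwise there would be $\delta_j\to0$, $x_j\in K$ and $t_j\in[0,1]$ with $\sigma_{t_j}^{\delta_j}(x_j)\to o\in\Lambda$. Then (5.7) would give $x_j\to o$, which is impossible.

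At a fixed positive distance from $\Lambda$, the function $\rho_\delta$ is independent of $\delta$ for small $\delta$. So are $f_\delta$, $g$ and $Y_t$. Therefore $\psi^\delta|_K$ is independent of $\delta$ for small $\delta$.

Define $\psi^0$ to be this eventual value on $C\setminus\Lambda$, and to be $f$ on $\Lambda$. If $\delta_j\to0$ and $x_j\to x$, then $\psi^{\delta_j}(x_j)\to\psi^0(x)$. For $x\notin\Lambda$ this follows from the preceding paragraph, and for $x\in\Lambda$ from (5.7) with $o=x$. Since $C$ is compact, $\psi^0$ is continuous and $\psi^\delta\to\psi^0$ uniformly. In particular, $\psi^0$ is surjective.

Letting $\delta\to0$ in (5.7) shows that $o$ is the only preimage of $f(o)$. On $C\setminus\Lambda$, the map $\psi^0$ is an injective local contactomorphism, since it agrees with some $\psi^\delta$ on each compact subset. Thus $\psi^0$ is a homeomorphism, and assertion (1) follows. On each compact subset of $C\setminus f(\Lambda)$, we also have $(\psi^\delta)^{-1}=(\psi^0)^{-1}$ for small $\delta$.

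It remains to join $\psi^1$ to the identity. The construction in Step 3 gives a contactomorphism for any smooth function $g$. At $\delta=1$, replace the pair $(E_1,g)$ by $(\lambda E_1,\lambda g)$, where $0\le\lambda\le1$. This gives a smooth path of contactomorphisms from $\mathrm{id}$ to $\psi^1$.

Follow this path by $\psi^\delta$ as $\delta$ decreases to $0$, and reparametrize smoothly. The result is an asymptotic isotopy converging uniformly to $\psi^0$. This proves (2). Assertion (3) follows from Lemma 5.1 and Theorem A. ∎

## 6. Examples and sharpness

### 6.1. Legendrians with no hypersurface thickening

Let $M$ be a surface. In a Darboux chart with contact form $dz-y\,dx$, consider the five Legendrian arcs
$$\gamma_i(x)=\Big(x,\ m_ix+b_ix^2,\ \tfrac12m_ix^2+\tfrac13b_ix^3\Big).$$
Here the $m_i$ are distinct and $(b_1,\dots,b_5)=(0,0,0,0,1)$. Complete their germ at the origin to a compact Legendrian graph $\Lambda$ with smooth edges and distinct tangent rays at each vertex. Such a graph is tame.

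No smooth surface contains this germ. Indeed, such a surface would be a graph $z=h_2+h_3+\cdots$, with $h_j(x,y)$ homogeneous of degree $j$. Comparing quadratic terms along the arcs gives $h_2=xy/2$. Comparing cubic terms then gives $h_3(1,m_i)=-b_i/6$. This would be a nonzero polynomial of degree at most three with four roots.

Now vary $m_5$ slightly, cutting off the change of the front away from the origin. Since the arcs have distinct tangents, this is a path of bi-Lipschitz embeddings that is continuous for $\|\cdot\|$. By Corollary D, the sheaf category is constant.

No member of this family lies in a Liouville hypersurface. The family is also not induced by any $C^1$ ambient isotopy, because a cross-ratio of the tangent lines varies.

### 6.2. Hölder closeness is not enough in Theorem C

Let $k=\mathbb C$, and let $\Lambda$ be the inward conormal of the boundary of a small closed disc in a surface $M$. Then $Sh_\Lambda(M)$ contains the constant sheaf on that disc, which is not locally constant on $M$.

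In local coordinates where the front is $z=0$, insert a zigzag. Rescale it by $(x,y,z)\mapsto(\lambda x,\lambda y,\lambda^2z)$. We obtain Legendrian embeddings $f_\lambda$ with bounded Lipschitz constants and $\sup|f_\lambda-\mathrm{id}|=O(\lambda)$. Hence $f_\lambda\to\mathrm{id}$ in $C^{0,a}$ for every $a<1$.

Every sheaf in $Sh_{f_\lambda(\Lambda)}(M)$ is locally constant. To recall why, the three strands of the zigzag give three composable maps. The two cusps make both consecutive composites invertible [STZ, §3]. So all three maps are invertible, and the microstalk vanishes along the connected Legendrian.

By Lemma 2.1 with $V=\emptyset$, the functors $\Phi$ and $\Psi$ of Theorem A preserve locally constant sheaves. There is therefore no asymptotic isotopy from $\Lambda$ to $f_\lambda(\Lambda)$.

### 6.3. Thinness is needed at both ends

Let $k=\mathbb C$ and $M=\mathbb R/2\pi\mathbb Z$. Let $Z_t=[0,t]$, for $0\le t\le1$, in the positive component of $S^*M$. The complements form a trivial family of contact manifolds, and $Z_0$ is thin.

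A sheaf in $Sh_{Z_0}(M)$ is described by two generization maps at $0$, a specified one of which is invertible. Thus $Sh_{Z_0}(M)\simeq D(k[x])$.

This category has no object with derived endomorphism algebra $k$. Since $k[x]$ is hereditary, such an object would be a shift of an indecomposable module on which $x$ acts by a scalar. But $k[x]/(x-\lambda)$ has nonzero $\operatorname{Ext}^1$ with itself.

On the other hand, $k_{[0,1)}\in Sh_{Z_1}(M)$ has derived endomorphism algebra $k$. So the two $k$-linear categories are inequivalent. Thinness at one end is therefore not enough in Theorem A or Corollary B(a), and the direct sheaf analogue of [GPS2, Theorem 1.4] fails for arbitrary closed sets.

## References

[AI] T. Asano, Y. Ike, *Completeness of derived interleaving distances and sheaf quantization of non-smooth objects*, Math. Ann. 390 (2024).

[AIKL] T. Asano, Y. Ike, C. Kuo, W. Li, *$C^0$-rigidity of Legendrians and coisotropics via sheaf quantization*, arXiv:2510.01746.

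[GKS] S. Guillermou, M. Kashiwara, P. Schapira, *Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems*, Duke Math. J. 161 (2012).

[GPS2] S. Ganatra, J. Pardon, V. Shende, *Sectorial descent for wrapped Fukaya categories*, J. Amer. Math. Soc. 37 (2024); arXiv:1809.03427.

[GPS3] S. Ganatra, J. Pardon, V. Shende, *Microlocal Morse theory of wrapped Fukaya categories*, Ann. of Math. 199 (2024); arXiv:1809.08807.

[GS] S. Guillermou, P. Schapira, *Microlocal theory of sheaves and Tamarkin's non displaceability theorem*, in Homological Mirror Symmetry and Tropical Geometry, Springer, 2014.

[GV] S. Guillermou, C. Viterbo, *The singular support of sheaves is $\gamma$-coisotropic*, Geom. Funct. Anal. 34 (2024).

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[Kuo] C. Kuo, *Wrapped sheaves*, Adv. Math. 415 (2023); arXiv:2102.06791.

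[NS] D. Nadler, V. Shende, *Sheaf quantization in Weinstein symplectic manifolds*, arXiv:2007.10154.

[Par] A. Parusiński, *Lipschitz stratification of subanalytic sets*, Ann. Sci. École Norm. Sup. 27 (1994), 661–696.

[Pra] M. Prasolov, *Legendrian Lavrentiev links*, arXiv:2404.13473.

[RS] M. Robalo, P. Schapira, *A lemma for microlocal sheaf theory in the $\infty$-categorical setting*, Publ. Res. Inst. Math. Sci. 54 (2018).

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[STZ] V. Shende, D. Treumann, E. Zaslow, *Legendrian knots and constructible sheaves*, Invent. Math. 207 (2017).

[vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[Z1] P. Zhou, *Sheaf quantization of Legendrian isotopy*, arXiv:1804.08928 (2018).

[Z2] P. Zhou, *Sheaf quantization of Legendrian isotopy*, Compos. Math. 159 (2023).
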